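# Totally nonparallel immersions: the sharp bound $4n-\alpha(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison proved that every closed $n$-manifold has a totally nonparallel immersion in $\mathbb R^{4n-1}$. We lower the dimension to $4n-\alpha(n)$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$, and show that this is optimal for every $n\ge2$. The main step is a proof of Harrison's conjecture, in the slightly larger range $2q\ge 7n-1$: a totally nonparallel immersion in $\mathbb R^q$ exists if and only if the space of unordered pairs of distinct points immerses in $\mathbb R^q$.

## 1. Introduction

Throughout, $M$ is a closed smooth manifold of dimension $n\ge2$. A smooth immersion $f:M\to\mathbb R^q$ is *totally nonparallel* if $df(T_xM)\cap df(T_yM)=0$ whenever $x\ne y$. Let $\operatorname{TN}(M)$ be the least $q$ for which such an immersion exists, and let
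$$C(M)=(M\times M\setminus\Delta)/\mathbb Z_2 .$$
Write $n=n_1+\dots+n_{\alpha(n)}$, where $n_1<n_2<\cdots$ are powers of two, and put
$$M_n=\mathbb{RP}^{n_1}\times\dots\times\mathbb{RP}^{n_{\alpha(n)}} .$$

**Previous results.** Harrison [H] proved that $\operatorname{TN}(M)\le 4n-1$. He observed that if $f$ is totally nonparallel, then $\{x,y\}\mapsto f(x)+f(y)$ immerses $C(M)$ in $\mathbb R^q$. He conjectured that for $q\ge 7n/2$ an immersion of $C(M)$ in $\mathbb R^q$ is also sufficient [H, Conjecture 1].

A nonimmersion theorem of Davis [D] shows that $4n-1$ is sharp when $n$ is a power of two. For general $n$, the Stiefel–Whitney calculation in [BPSVŽ] gives $\operatorname{TN}(M_n)\ge4n-2\alpha(n)$. To my knowledge, the general upper bound has not been improved and the conjecture has remained open.

**New results.**

> **Theorem A.** Every closed manifold of dimension $n\ge2$ has a totally nonparallel embedding in $\mathbb R^{4n-\alpha(n)}$. This is optimal for every such $n$:
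> $$\operatorname{TN}(M_n)=4n-\alpha(n).$$

> **Theorem B.** Let $n\ge2$ and $2q\ge7n-1$. A closed $n$-manifold $M$ has a totally nonparallel immersion in $\mathbb R^q$ if and only if $C(M)$ immerses in $\mathbb R^q$. In that case it also has a totally nonparallel embedding in $\mathbb R^q$.

An embedding is *totally skew* [GT] if tangent lines at distinct points are never parallel and never meet. Baralić, Prvulović, Stojanović, Vrećica and Živaljević [BPSVŽ] conjectured that every compact $n$-manifold, $n>1$, has a totally skew embedding in $\mathbb R^{4n-2\alpha(n)+1}$. Totally skew embeddings are totally nonparallel, so Theorem A gives:

> **Corollary.** This conjecture fails for $M_n$ whenever $n$ is not a power of two.

The upper bound in Theorem A passes to compact manifolds with boundary, by doubling, and to their open subsets. Other noncompact manifolds are not treated here. Harrison states his bound without a compactness hypothesis, but his proof is also written for closed manifolds.

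**Method.** We regard $f$ as an odd map on a compact space $X$ of linear functionals. An immersion of $C(M)$ gives a nowhere zero odd map on a resolution of $X$. Descending to $X$ creates zeros, and we confine them to functionals supported at a single point (§3). We realize these zeros exactly by a smooth map of $M$, in such a way that they produce no parallel tangents nearby (§4). We then replace the coordinates one at a time (§5). The lower bound is proved in §6.

Coordinatewise replacement is the removal of singularities method of Gromov and Eliashberg [GE], applied to two-point conditions by Szűcs [S] and Harrison [H]. Harrison also identified the relevant second-order condition on the diagonal. A blow-up by divided differences like ours appears in Norfolk's work [N] on the local totally skew problem. We do not use Harrison's existence theorem.

## 2. Preliminaries

Realize $M$ as a real analytic submanifold of a Euclidean space, with the induced metric.

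### 2.1. General position

**Lemma 1.** Let $V\subset C^\infty(M)$ be finite-dimensional and let $B$ be a manifold. Let $\ell_1,\dots,\ell_s:B\to V^*$ be smooth and pointwise linearly independent, and let $c_1,\dots,c_s:B\to\mathbb R^p$ be smooth. If $\dim B<sp$, then for almost every $\phi\in V^p$ the system
$$\ell_j(b)(\phi)=c_j(b),\qquad 1\le j\le s,$$
has no solution $b\in B$.

*Proof.* The solutions $(b,\phi)$ form a manifold of dimension less than $\dim V^p$. Its projection to $V^p$ has measure zero. ∎

### 2.2. Definable sets

"Definable" refers to the structure $\mathbb R_{\mathrm{an},\exp}$, which is o-minimal and has smooth cell decomposition [DM1, DM2]. We use the following facts.

* Semialgebraic sets, compact analytic submanifolds, restrictions of analytic maps to compact definable subsets of their domains, and $\exp$ are definable. Definability is preserved by Boolean operations, projection, closure, composition and differentiation. In particular, there are smooth definable cutoff functions.
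* A nonempty definable set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$.
* Suppose finitely many definable subsets of $S\times\mathbb R^a$ have finite fibres over $S$. Then $S$ has a finite partition into definable smooth submanifolds, over each of which each subset is a disjoint union of graphs of smooth maps.

### 2.3. The space of functionals

Consider the nonzero linear functionals $k$ on $C^\infty(M)$ of the following three types.

* **Type 1:** $k(f)=df_x(u)+df_y(v)$, with $x\neq y$ and $u,v\ne0$. The support is $\{x,y\}$. The *symbol* at $x$ is $u$, and we put $P_x(k)=\mathbb Ru$.
* **Type 2:** $k(f)=df_x(w)+\nabla^2f_x(h,v)$, with $h,v$ linearly independent. The support is $\{x\}$. The *symbol* is $hv\in\operatorname{Sym}^2T_xM$; it determines the unordered pair of lines $\mathbb Rh,\mathbb Rv$. We put $P_x(k)=\operatorname{span}(h,v)$.
* **Type 0:** the same formula as type 2, with $h,v$ linearly dependent.

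Let $\mathcal P$ be the space of restrictions to $M$ of polynomials of degree at most $d$. Choose $d$ so large that the $(n+2)$-jets at any $n+2$ distinct points can be prescribed. Restriction to $\mathcal P$ distinguishes the above functionals. Fix a Euclidean norm on $\mathcal P^*$, and let
$$X=X_0\sqcup X_1\sqcup X_2\subset\mathcal P^*$$
be the set of these functionals of norm one, divided by type.

These sets and the support relation are definable. The sets $X_1$ and $X_2$ are analytic manifolds of dimensions $4n-1$ and $4n-2$. The set $X_0$ is a finite union of manifolds of dimension at most $3n-1$. For $e=1,2$, the elements of $X_e$ whose support contains a given point $x$ depend on $3n-e$ parameters, and $\dim P_x(k)=e$.

For closed $Z\subset M$, let $X[Z]$ be the set of elements supported in $Z$. For a scalar or vector valued smooth map $f$ on $M$, put $\hat f(k)=k(f)$. This is an *odd* map on $X$, meaning that $\hat f(-k)=-\hat f(k)$.

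### 2.4. A resolution of $X$

A tangent vector $(u,v)$ to $C(M)$ at $\{x,y\}$ defines the functional $df_x(u)+df_y(v)$.

Close pairs have the form $\{\exp_x(th),\exp_x(-th)\}$, with $|h|=1$ and $t>0$ small. Adjoining $t=0$ gives a compact manifold $\overline C$ whose boundary is the projectivized tangent bundle of $M$. We use $r=t^2$ as its collar coordinate.

Put $F=f\circ\exp_x$. The tangent space at a close pair is parametrized by $w,v\in T_xM$ through
$$k(f)=\tfrac12(dF_{th}+dF_{-th})(w)+\tfrac1{2t}(dF_{th}-dF_{-th})(v),$$
with the identification $(h,v)\sim(-h,-v)$. This expression is smooth and even in $t$, hence smooth in $r$ [W]. Its expansion, with derivatives taken at $0$, is
$$k(f)=DF(w)+D^2F(h,v)+r\Big(\tfrac12D^3F(h,h,w)+\tfrac16D^4F(h,h,h,v)\Big)+O(r^2).\tag{1}$$

Thus $TC(M)$ extends to a bundle $E\to\overline C$ whose fibres are $2n$-dimensional spaces of functionals. Let $\Sigma$ be its unit sphere bundle, a compact $(4n-1)$-manifold with boundary. There is a natural surjection $\kappa:\Sigma\to X$. In particular, $X$ is compact and $\kappa$ is a closed map.

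We identify maps on $X$ with their pullbacks to $\Sigma$. The linear map $f\mapsto\hat f$ is continuous from $C^\infty(M)$ to $C^\infty(\Sigma)$. Each $\hat f$ is therefore continuous on $X$, and each $X[Z]$ is compact. Directly from the definition:

> A smooth map $f$ is a totally nonparallel immersion if and only if $\hat f$ has no zero in $\Sigma\setminus\partial\Sigma$.

The set $X_0$ is the image of $\{h\wedge v=0\}\subset\partial\Sigma$, so it is compact. Hence $D=\kappa^{-1}(X_0)$ is compact. It is the union of two $(3n-1)$-manifolds: this subset of $\partial\Sigma$, and the set of interior vectors $(u,0)$.

Away from $D$, the map $\kappa$ is injective on the interior. On the boundary it is a double covering $\partial\Sigma\setminus D\to X_2$, with deck transformation
$$\tau(x,w,h,v)=(x,w,v/|v|,|v|h).$$
The group $\{\pm1,\pm\tau\}$ acts freely on $\partial\Sigma\setminus D$.

Let $\widetilde Y\subset\partial\Sigma$ be a closed submanifold of codimension $q-1$ in $\partial\Sigma$. Call a smooth map $\gamma:\Sigma\to\mathbb R^q$ *regular along $\widetilde Y$* if it vanishes on $\widetilde Y$ and $d\gamma$ is onto at each point of $\widetilde Y$. Then $|\gamma|\ge c\operatorname{dist}(\cdot,\widetilde Y)$ near $\widetilde Y$, for some $c>0$. This gives the following stability property.

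**(R)** There is a neighbourhood $U$ of $\widetilde Y$ such that every smooth map that vanishes on $\widetilde Y$ and is sufficiently $C^1$-close to $\gamma$ is regular along $\widetilde Y$ and has no other zeros in $U$.

## 3. Confining the zeros to the boundary

In §§3–5, assume that $C(M)$ immerses in $\mathbb R^q$ and that $2q\ge7n-1$. Put $m=4n-1-q$. Since $n\ge2$,
$$2m<n,\qquad q\ge3n+1,\qquad m+3n-1<q.\tag{2}$$

**Proposition 2.** There exist a closed analytic $m$-dimensional submanifold $Y\subset M$, possibly empty, an analytic family of pairs $\pm k_y\in X_2$ supported at $y\in Y$, and a continuous odd map $g:X\to\mathbb R^q$, smooth on $\Sigma$, with the following properties.

1. The zero set of $g$ is $Y'=\{\pm k_y:y\in Y\}$, and $g$ is regular along $\widetilde Y=\kappa^{-1}(Y')$.
2. If $hv$ is the symbol of $k_y$, then neither $h$ nor $v$ is tangent to $Y$. Moreover, $P_y(k_y)\cap T_yY=0$ except at finitely many points, which we call *exceptional*.

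*Proof.* The inclusion $C(M)\subset\overline C$ is a homotopy equivalence. Hence $E$ embeds in the trivial bundle of rank $q$, and there is a smooth odd map $a:\Sigma\to S^{q-1}$.

Apply Lemma 1 to the pieces of $D\times\mathbb R$, which have dimension $3n<q$. It gives $f_0\in\mathcal P^q$ such that $\hat f_0+ca\ne0$ on $D$ for all real $c$. By interpolating linearly and normalizing, we may assume that $a=\hat f_0/|\hat f_0|$ near $D$. In particular, $a\circ\tau=a$ near $D$.

The values of an odd map at $k$ and $\tau k$ can be varied independently. After a small odd perturbation away from $D$, the map $(a,a\circ\tau)$ on $\partial\Sigma\setminus D$ is therefore transverse to the antidiagonal of $S^{q-1}\times S^{q-1}$. Thus
$$\widetilde Y=\{k\in\partial\Sigma\setminus D:\ a(\tau k)=-a(k)\}$$
is a closed $m$-manifold invariant under $\pm1,\pm\tau$. It is empty if $m<0$.

Extend $a\circ\tau-a$ to a smooth odd map with compact support in $\Sigma\setminus D$, add $a$, and normalize near $\partial\Sigma$. This gives a smooth odd unit vector valued map $b$ on a collar, equal to $a\circ\tau$ on $\partial\Sigma\setminus D$ and to $a$ near $D$.

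Choose a smooth function $\chi(r)$ supported in this collar, with $\chi(0)=\frac12$, $\chi'(0)=-\frac12$, and $0\le\chi(r)<\frac12$ for $r>0$. Put
$$g=(1-\chi)a+\chi b.$$
This map is $\tau$-invariant on the boundary and equals $\hat f_0/|\hat f_0|$ near $D$. It therefore descends to $X$. Since $|a|=|b|=1$, its zero set in $\Sigma$ is $\widetilde Y$. At a point of $\widetilde Y$, transversality gives $dg(T\partial\Sigma)=a^\perp$, while
$$\langle\partial_rg,a\rangle=\chi'(0)\langle b-a,a\rangle=1.$$
So $g$ is regular along $\widetilde Y$.

It remains to put $Y=\widetilde Y/\{\pm1,\pm\tau\}\subset X_2/\pm$ in general position with respect to the submersion $X_2/\pm\to M$. By jet and multijet transversality, a small isotopy achieves the following.

* The projection embeds $Y$ in $M$, since $2m<n$.
* Neither $h$ nor $v$ is tangent to the image, since tangency has codimension $n-m>m$.
* The condition $\operatorname{span}(h,v)\cap TY\neq0$, which has codimension at least $n-m-1\ge m$, is met transversally and hence at finitely many points.

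These properties are open, so we may also take the embedding to be analytic. Extend the isotopy to a compactly supported isotopy of $X_2/\pm$ and lift it to $\partial\Sigma\setminus D$. Extend the lift to a compactly supported isotopy of $\Sigma\setminus D$ commuting with $-1$. Transporting $g$ by this isotopy finishes the proof. ∎

## 4. Realizing the zeros

Fix the data of Proposition 2, and let
$$\mathcal F=\{\phi\in C^\infty(M):k_y(\phi)=0\text{ for all }y\in Y\}.$$

### 4.1. Functions in $\mathcal F$

Let $\nu_Y$ be the normal bundle of $Y$ in $M$. A bar denotes the image of a vector in $\nu_Y$. By Proposition 2, $\bar h\bar v\ne0$ everywhere on $Y$.

For a smooth section $R$ of $(\operatorname{Sym}^j\nu_Y)^*$, define $J_R\in C^\infty(M)$ by
$$J_R(\exp_y\eta)=\beta(|\eta|^2)\,R_y(\eta^j)/j!$$
on a tubular neighbourhood of $Y$, and by zero elsewhere. Here $\beta$ is a fixed smooth definable cutoff with small support, equal to $1$ near $0$. Along $Y$, the $(j-1)$-jet of $J_R$ vanishes and its $j$th derivative is $R$. We use the same notation for vector valued $R$.

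For $\phi\in C^\infty(M)$ put
$$R(\phi)_y=k_y(\phi)\frac{\langle\,\cdot\,,\bar h\bar v\rangle}{|\bar h\bar v|^2},\qquad \Pi\phi=\phi-J_{R(\phi)}.$$
This is independent of the sign of $k_y$. The operator $\Pi$ is a continuous projection onto $\mathcal F$. It preserves 1-jets along $Y$, and it preserves the 2-jet at $y\in Y$ when $k_y(\phi)=0$. It sends polynomials to definable functions, so definable functions are dense in $\mathcal F$.

Choose a smooth definable function $\rho$ that is positive off $Y$ and equals $\operatorname{dist}(\cdot,Y)^4$ near $Y$. The finite-dimensional space
$$V=\Pi\mathcal P+\rho\mathcal P\subset\mathcal F$$
consists of definable functions and has the following properties.

* **(V1)** The 1-jets of an element of $V$ at any $n+2$ distinct points can be prescribed. Use $\Pi\mathcal P$ at the points in $Y$, then correct at the others with $\rho\mathcal P$.
* **(V2)** A functional of order at most two at $y\in Y$ that vanishes on $V$ is a multiple of $k_y$. Indeed, it vanishes on $\mathcal P\cap\ker k_y$.
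* **(V3)** The $(n+2)$-jet at a point outside $Y$ can be prescribed while the $(n+2)$-jets at any $n+1$ other points are zero. Use $\rho\mathcal P$.

If $Y$ is empty, take $\Pi=\mathrm{id}$ and $\rho=1$.

### 4.2. Formal solutions

A *formal solution* is a pair $(f,\theta)$ such that:

* $f\in\mathcal F^q$ and $\hat f$ is regular along $\widetilde Y$;
* $\theta:X\to\mathbb R^q$ is continuous, odd, and zero near $X[Y]$;
* $\hat f+\theta$ has no zeros outside $Y'$.

**Proposition 3.** A formal solution exists.

*Proof.* If $Y$ is empty, take $(0,g)$. Otherwise let $\nu$ be the normal bundle of $\widetilde Y$ in $\partial\Sigma$, which has rank $q-1$.

For $f\in\mathcal F^q$, let $\Lambda_f:\nu\to\mathbb R^q$ be the derivative of $\hat f$. It depends only on the 3-jet of $f$ along $Y$. Likewise, let $\Lambda_g$ be the derivative of $g$. These maps are odd and $\tau$-invariant, and all monomorphisms and homotopies below are required to have these symmetries. Such monomorphisms are the sections of a bundle of Stiefel manifolds over $Y$.

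Orient $\nu\oplus\mathbb R\partial_r$ by $dg$. Call $f$ *positive* at $k\in\widetilde Y$ if $(\Lambda_f,\partial_r\hat f)$ is an orientation preserving isomorphism there. Steps 1–4 construct an everywhere positive $f$ for which $\Lambda_f$ is homotopic to $\Lambda_g$ through monomorphisms.

**Step 1: vertical directions.** Since $Y$ is embedded in $M$, the vertical tangent bundle of $\partial\Sigma\to M$ gives a subbundle $\nu'\subset\nu$ of rank $3n-2$. The quotient $\nu/\nu'$ is the pullback of $\nu_Y$.

Let $\xi\in\nu'$ be a nonzero vector over $y$. The functional $f\mapsto\Lambda_f(\xi)$ has order at most two at $y$. It is the nonzero vector $d\kappa(\xi)$, tangent to the unit sphere at $\pm k_y$, so it is not a multiple of $k_y$. By (V2), it is nonzero on $V$.

The pairs $(\xi,c)$ with $|\xi|=1$ and $c\in\mathbb R$ form a manifold of dimension $m+3n-2<q$. Lemma 1 gives $f\in V^q$ with $\Lambda_f(\xi)+c\Lambda_g(\xi)\ne0$ for all such pairs. Thus $\Lambda_g|_{\nu'}$ and $\Lambda_f|_{\nu'}$ are linearly homotopic through monomorphisms.

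Restriction of monomorphisms to a subspace is a fibration. Lifting the homotopy gives a monomorphism $\Lambda:\nu\to\mathbb R^q$ that is homotopic to $\Lambda_g$ and equals $\Lambda_f$ on $\nu'$.

**Step 2: a cubic correction.** For cubic $R$ we have $J_R\in\mathcal F^q$ and
$$\Lambda_{J_R}(\xi)=R(\bar h\bar v\bar\xi),$$
where $\bar\xi$ is the image of $\xi$ in $\nu_Y$. Multiplication by $\bar h\bar v$ embeds $\nu_Y$ in $\operatorname{Sym}^3\nu_Y$. Also, $\Lambda-\Lambda_f$ factors through $\nu/\nu'$ and has the same symmetries as $\bar h\bar v$. We can therefore choose a smooth $R$ with $\Lambda_{J_R}=\Lambda-\Lambda_f$. After adding $J_R$ to $f$, we have $\Lambda_f=\Lambda$.

**Step 3: exceptional points.** Let $\pm k,\pm\tau k$ be the points of $\widetilde Y$ over $y\in Y$. By (1), if $\phi$ has zero 3-jet at $y$, then
$$\partial_r\hat\phi(k)=\tfrac16D^4\phi(h^3v),\qquad \partial_r\hat\phi(\tau k)=\tfrac1{6|v|^2}D^4\phi(hv^3).\tag{3}$$

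The tensors $h^2,v^2$ are independent modulo $\operatorname{Sym}^2T_yY$. Indeed, a nonzero combination of them, viewed as a map $T_y^*M\to T_yM$, has $h$ or $v$ in its image, and neither is tangent to $Y$. Hence $h^3v,hv^3$ are independent modulo $hv\operatorname{Sym}^2T_yY$.

Now let $y$ be exceptional, and take coordinates $z$ centred at $y$ in which $Y$ is linear. Choose a homogeneous quartic map $H(z)$ whose fourth derivative vanishes on $hv\operatorname{Sym}^2T_yY$. Its values on $h^3v$ and $hv^3$ are still arbitrary. By (3), we can choose them so that the 4-jet of $f+H$ satisfies the positivity condition at all four points over $y$.

Let $\phi_\varepsilon(z)=\chi(z/\varepsilon)H(z)$, where $\chi$ is a cutoff equal to $1$ near $0$. For $z\in Y$ near $y$,
$$k_z(\phi_\varepsilon)=\tfrac12D^4H(hvz^2)+O(|z|^3)=O(|z|^3).$$
So $\Pi\phi_\varepsilon$ has the same 4-jet at $y$ as $H$.

Moreover, $\phi_\varepsilon$ is $O(\varepsilon)$ in $C^3$, so $R(\phi_\varepsilon)$ is $O(\varepsilon)$ in $C^1$. The 3-jet of $\Pi\phi_\varepsilon$ along $Y$ is therefore $O(\varepsilon)$. For small $\varepsilon$, adding $\Pi\phi_\varepsilon$ makes $f$ positive over $y$ and keeps $\Lambda_f$ a monomorphism in the same homotopy class. It does not change $f$ near the other exceptional points. Do this at each exceptional point.

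**Step 4: the remaining points.** Let $\mathbf n:\widetilde Y\to\mathbb R^q$ be the unit normal to the image of $\Lambda_f$ for which $(\Lambda_f,\mathbf n)$ preserves orientation. It is smooth and odd. Choose a smooth $\chi:Y\to[0,1]$ that vanishes near the exceptional points and equals $1$ at every point over which positivity fails.

At nonexceptional points, $\bar h^3\bar v$ and $\bar h\bar v^3$ are independent. By (3), there is a smooth quartic $R$ with
$$\partial_r\widehat{J_R}=\chi\,(\mathbf n-\partial_r\hat f)\quad\text{on }\widetilde Y.$$
Adding $J_R$ leaves $\Lambda_f$ unchanged and makes $f$ positive everywhere.

**Step 5: gluing.** The group $GL_q(\mathbb R)$ acts transitively on the Stiefel manifold. Lifting the homotopy from $\Lambda_g$ to $\Lambda_f$ gives a smooth map $L:Y\to GL_q(\mathbb R)$, homotopic to the constant identity, with $L\Lambda_g=\Lambda_f$. By homotopy extension, $L$ extends to a smooth even $GL_q(\mathbb R)$-valued map on the unit sphere of $\mathcal P^*$. Replace $g$ by $Lg$. Since $\det L>0$ on $Y$, our orientation is unchanged.

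Now $\Lambda_g=\Lambda_f$, and $\partial_rg$ and $\partial_r\hat f$ lie on the same side of its image. All the maps
$$g_t=(1-t)\hat f+tg,\qquad 0\le t\le1,$$
are therefore regular along $\widetilde Y$. By (R), they have no other zeros in a fixed neighbourhood of $\widetilde Y$. This persists when a small element of $V^q$ is added to $f$.

The set $X[Y]\setminus Y'$ is covered by two manifolds in $\Sigma$. One is the part of $\partial\Sigma\setminus\widetilde Y$ over $Y$, of dimension $m+3n-2$. The other consists of the type 1 elements supported in $Y$, and has dimension $2m+2n-1\le m+3n-2$. All these functionals are nonzero on $V$, by (V1) and (V2).

By (2) and Lemma 1, after adding a small element of $V^q$ to $f$, we have $\hat f+cg\ne0$ on $X[Y]\setminus Y'$ for every real $c$. It follows that
$$\Omega=Y'\cup\{k\in X:g_t(k)\ne0\text{ for all }t\in[0,1]\}$$
is an open neighbourhood of $X[Y]$. Choose an even continuous $\chi:X\to[0,1]$ that is $0$ near $X[Y]$ and $1$ outside $\Omega$. Then $(f,\chi(g-\hat f))$ is a formal solution. ∎

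## 5. Removal of singularities

**Proposition 4.** Let $(f,\theta)$ be a formal solution and let $1\le i\le q$. There is a formal solution $(f',\theta')$ with $\theta'_i=0$, and with $\theta'_j=0$ whenever $\theta_j=0$.

We first prepare $(f,\theta)$. By (R) and compactness, it remains a formal solution under small perturbations of $f$ in $\mathcal F^q$. The same holds for uniformly small odd perturbations of $\theta$ supported in a fixed compact set disjoint from $X[Y]$.

We may therefore assume that $f$ is definable. Choose an even smooth definable cutoff on $\mathcal P^*$ that is $1$ on $\operatorname{supp}\theta$ and $0$ near $X[Y]$. Replace each nonzero $\theta_j$ by this cutoff times an odd polynomial approximation to $\theta_j$. Then $\theta$ is the restriction of a smooth definable map.

From now on, write
$$g=\hat f+\theta,\qquad p=q-1\ge3n,\qquad K=\{k\in X:g_j(k)=0\text{ for all }j\ne i\}.$$

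**Lemma 5.** After adding an arbitrarily small element of $V^p$ to $(f_j)_{j\ne i}$, the following hold.

* **(a)** $K\cap X_0=\varnothing$.
* **(b)** Let $x\notin Y$ and $e\in\{1,2\}$. Suppose that $k_1,\dots,k_s\in K\cap X_e$ are distinct up to sign and have $x$ in their supports. Then the sum $\sum_jP_x(k_j)$ is direct. In particular, $s\le n$.
* **(c)** There is no smooth arc $(x(t),k_1(t),\dots,k_s(t))$ of configurations as in (b) such that
$$0\ne x'(t)\in\bigoplus_jP_{x(t)}(k_j(t))\quad\text{for all }t.$$

*Proof.* We apply Lemma 1 to countably many families.

**(a)** Elements of $X_0$ are nonzero on $V$ by (V2) and (V3), and $\dim X_0\le3n-1<p$.

**(b)** Pairs of nonproportional type 1 elements with the same support depend on $2n+2(2n-1)<2p$ parameters. They are independent on $V$ by (V1). So we may assume that $K$ contains no such pair.

Consider a minimal family violating (b). Then $W=\bigoplus_{j<s}P_x(k_j)$ has dimension $e(s-1)\le n$, and $P_x(k_s)\cap W\ne0$.

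The functionals $k_1,\dots,k_s$ are independent on $V$. For $e=1$, their second support points are distinct, so (V1) applies. For $e=2$, the first $s-1$ symbols are independent, and a combination of them with $l$ nonzero coefficients has rank $2l$. Since the symbol of $k_s$ has rank two, a linear relation would force $k_s=\pm k_j$ for some $j<s$. So there is no relation, and (V3) applies.

We count parameters. The point $x$ and $k_1,\dots,k_{s-1}$ require $n+(s-1)(3n-e)$.

* For $e=1$, the element $k_s$ is given by a vector in $W$ and a point of $TM$.
* For $e=2$, it is given by a line in $W$, a plane containing that line, a symbol in the symmetric square of that plane, and a vector $w$. These require $2s-3$, $n-2$, $3$ and $n$ parameters.

After normalization, $k_s$ requires $2n-1+e(s-1)$ parameters in either case. The total is $3ns-1<sp$, so Lemma 1 excludes these families.

**(c)** Let $B$ be the manifold of all $(x,k_1,\dots,k_s)$ such that $x\notin Y$, each $k_j\in X_e$ has $x$ in its support, and $\sum_jP_x(k_j)$ is direct. Then
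$$\dim B=n+s(3n-e).$$
The condition $x'\in\bigoplus_jP_x(k_j)$ defines a subbundle $\mathcal D\subset TB$ of rank $se+s(3n-e)=3ns$.

An arc tangent to $\mathcal D$ with $x'\ne0$ can locally be reparametrized by a coordinate function of $M$. In a suitable local frame $\xi_0,\dots,\xi_{3ns-1}$ of $\mathcal D$, its velocity is then $\xi_0+\sum_{a\ge1}c_a(t)\xi_a$. Its $n$-jet at $0$ is a smooth function of the initial point and the $(n-1)$-jets of the $c_a$. These $n$-jets are thus covered by countably many smooth families of dimension
$$\dim B+n(3ns-1)=3ns(n+1)-es<s(n+1)p.\tag{4}$$

An arc as in (c) satisfies the $s(n+1)$ vector equations
$$\frac{d^l}{dt^l}\Big|_{t=0}\big(g_a(k_j(t))\big)_{a\ne i}=0,\qquad 0\le l\le n,\quad1\le j\le s.$$
The perturbation enters these equations through the functionals $k_j^{(l)}(0)$. We check that they are independent on $V$.

Restrict to functions whose $(n+2)$-jets vanish at all support points of the $k_j(0)$ other than $x(0)$. Then $k_j^{(l)}(0)$ is a functional of order $e+l$ at $x(0)$. Its leading symbol is $x'(0)^l\sigma_j$, where $\sigma_j$ is the symbol of $k_j(0)$. The $\sigma_j$ are independent, and the symmetric algebra has no zero divisors. So the leading symbols of each order are independent, and hence so are the functionals. By (V3), they are independent on $V$.

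Lemma 1 and (4) now exclude such arcs. ∎

Fix this perturbation and put $K^+=\{k\in K:g_i(k)>0\}$. This set is definable, and
$$K=K^+\sqcup(-K^+)\sqcup Y'.\tag{5}$$

As a compact neighbourhood $A$ of $Y$ shrinks to $Y$, the compact sets $X[A]$ decrease to $X[Y]$. We can therefore choose a definable such $A$ with $\theta=0$ on $X[A]$. If $Y$ is empty, take $A$ empty. Note that $X[A]$ is a neighbourhood of $Y'$: its preimage under the closed map $\kappa$ contains a neighbourhood of $\widetilde Y$.

**Lemma 6.** For every compact definable $Z$ with $A\subset Z\subset M$, there is $\phi\in C^\infty(M)$, equal to $f_i$ near $A$, with $\hat\phi>0$ on $K^+\cap X[Z]$.

*Proof.* For $Z=A$, take $\phi=f_i$. Otherwise we use induction on $d=\dim(Z\setminus A)$.

*Choosing a stratum.* By Lemma 5(b), the definable sets
$$\{(x,k):x\in Z\setminus A,\ k\in K^+\cap X_e,\ x\in\operatorname{supp}k\},\qquad e=1,2,$$
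have finite fibres over $Z\setminus A$. Partition $Z\setminus A$ as in §2.2. From each $d$-dimensional piece remove the closures of the other pieces, and let $N$ be the union of what remains. Then $N$ is a definable smooth submanifold, open in $Z$, and $\dim(Z\setminus(A\cup N))<d$. Locally over $N$, the two displayed sets are finite disjoint unions of smooth graphs.

For $x\in N$, let $W_e(x)$ be the direct sum of the corresponding spaces $P_x(k)$ of type $e$. The set where $W_e(x)\cap T_xN\ne0$ is definable and closed in $N$. It has empty interior. Otherwise the intersection would have constant positive dimension on some open set, and an integral curve of a nonzero local section would contradict Lemma 5(c).

These two sets thus have dimension less than $d$. After removing them from $N$, we have
$$W_e(x)\cap T_xN=0\qquad(x\in N,\ e=1,2).\tag{6}$$

*Local test functions.* We claim that for each $x\in N$ there is a smooth function $\psi_x$, vanishing near $A$, such that $\hat\psi_x\ge0$ on $K^+\cap X[Z]$, with strict inequality at the elements whose support contains $x$.

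Take coordinates $(z',z'')$ on a neighbourhood $O$ of $x$, disjoint from $A$, such that
$$O\cap Z=O\cap N=\{z''=0\}.$$
The set $K^+$ contains no antipodal pair. By Lemma 5(b) and (6), the type 1 symbols of its elements at $x$ have independent images in $T_xM/T_xN$. Likewise, the type 2 symbols have independent images in $\operatorname{Sym}^2(T_xM/T_xN)$.

Choose a linear form $\ell(z'')$ that is positive on the type 1 symbols, and a quadratic form $Q(z'')$ whose Hessian is positive on the type 2 symbols. After shrinking $O$, these inequalities hold for all symbols of elements of $K^+$ at all points of $O\cap N$.

Take nonnegative cutoffs $\chi_1,\chi_2$ with compact support in $O$, with $\chi_1=1$ near $x$ and $\chi_2=1$ on $\operatorname{supp}\chi_1$. Put
$$\psi_x=\chi_1\ell+c\,\chi_2Q.$$
Let $k\in K^+\cap X[Z]$. It has type 1 or 2, and all its support points in $O$ lie on $N$.

If $k$ has type 1, each such support point $z$, with symbol $u$, contributes $\chi_1(z)\,d\ell(u)\ge0$ to $k(\psi_x)$. The contribution is positive for $z=x$.

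If $k$ has type 2 and support $z\in O\cap N$, then
$$k(\psi_x)=k(\chi_1\ell)+c\,\chi_2(z)k(Q),\qquad k(Q)>0.$$
The elements with $z\in\operatorname{supp}\chi_1$ form a compact set, so this is positive on all of them for large $c$. For the others, the first term is zero and the second is nonnegative. This proves the claim.

*The inductive step.* Apply the inductive hypothesis to the compact set $Z'=Z\setminus N$, obtaining $\phi'$. Let
$$S=\{k\in K^+\cap X[Z]:k(\phi')\le0\}.$$
The closure of $K^+$ lies in $K^+\cup Y'$, and $S$ misses the neighbourhood $X[A]$ of $Y'$. So $S$ is compact.

Every element of $S$ has a support point in $N$. By compactness, a finite sum $\psi$ of the functions $\psi_x$ satisfies $\hat\psi>0$ on $S$. It also satisfies $\hat\psi\ge0$ on $K^+\cap X[Z]$. For large $c$, the function $\phi=\phi'+c\psi$ is as required. ∎

*Proof of Proposition 4.* Apply Lemma 6 with $Z=M$. Replace $f_i$ by $\phi$ and $\theta_i$ by $0$. The map $f$ is unchanged near $Y$, so it still lies in $\mathcal F^q$ and $\hat f$ is still regular along $\widetilde Y$. Any zero of the new map $\hat f+\theta$ lies in $K$, and by (5) it must lie in $Y'$. ∎

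**Proof of Theorem B.** Necessity is Harrison's observation recalled in §1.

For sufficiency, start with Proposition 3 and apply Proposition 4 for $i=1,\dots,q$. We obtain a formal solution $(f,0)$. The zeros of $\hat f$ in $\Sigma$ all lie in $\widetilde Y\subset\partial\Sigma$, so $f$ is a totally nonparallel immersion.

This remains true after adding a small element of $V^q$. Apply Lemma 1 to the functionals $\phi\mapsto\phi(x)-\phi(y)$ with $x\neq y$, using (V1) and $2n<q$. Almost every such perturbation is injective, and hence an embedding. ∎

## 6. Proof of Theorem A

Write $\alpha=\alpha(n)$.

### 6.1. The upper bound

Cohen's immersion theorem [C] states that every closed smooth manifold of dimension $d>1$ immerses in $\mathbb R^{2d-\alpha(d)}$. Apply it to the double of $\overline C$. Since $\alpha(2n)=\alpha$, the space $C(M)$ immerses in $\mathbb R^{4n-\alpha}$.

We have $n\ge2^\alpha-1\ge2\alpha-1$, so $2(4n-\alpha)\ge7n-1$. Theorem B gives the required embedding.

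### 6.2. The lower bound

Cohomology has coefficients in $\mathbb F_2$, and $\bar w=w^{-1}$ denotes the dual Stiefel–Whitney class. The next proposition shows that the $2n$-manifold $C(M_n)$ does not immerse with codimension less than $2n-\alpha$. Hence $\operatorname{TN}(M_n)\ge4n-\alpha$.

**Proposition 7.** $\bar w_{2n-\alpha}(C(M_n))\ne0$.

*Proof.* Write $M=M_n$ and $T=TM$. Let $x_l$ be the degree one generator from the factor $\mathbb{RP}^{n_l}$. Since each $n_l$ is a power of two,
$$\bar w(M)=\prod_{l=1}^\alpha(1+x_l+\dots+x_l^{n_l-1}).\tag{7}$$
In particular, $\bar w(M\times M)$ vanishes above degree $2n-2\alpha$.

*Reduction to a characteristic number.* We use the equivariant Gysin sequence of the diagonal, as in Haefliger [Hf]. Let $\omega\in H^{2n-\alpha}_{\mathbb Z_2}(M\times M)$ be the dual Stiefel–Whitney class of the equivariant bundle $T(M\times M)$, in Borel cohomology. Off the diagonal it restricts to $\bar w_{2n-\alpha}(C(M))$.

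Suppose that this restriction is zero. Then $\omega=\Delta_!\eta$ for some
$$\eta\in H^*(M\times\mathbb{RP}^\infty)=H^*(M)[z].$$
Here $z=w_1(\lambda)$, and $\lambda$ is the tautological line bundle.

Forgetting the action gives
$$\Delta_!(\eta|_{z=0})=\bar w_{2n-\alpha}(M\times M)=0.$$
The nonequivariant map $\Delta_!$ is injective, because $(\mathrm{pr}_1)_!\Delta_!=\mathrm{id}$. So $z$ divides $\eta$.

The equivariant normal bundle of the diagonal is $T\otimes\lambda$. Therefore
$$\bar w_{2n-\alpha}\big(T\oplus(T\otimes\lambda)\big)=\Delta^*\omega=\eta\,w_n(T\otimes\lambda)$$
is divisible by $z\,w_n(T\otimes\lambda)$.

Pull this back to the projective bundle $W=\mathbb P(T\oplus\mathbb R)$, a closed $2n$-manifold, so that $\lambda$ becomes its tautological bundle. On $W$ we have
$$z\,w_n(T\otimes\lambda)=0,\qquad TW\oplus\mathbb R\cong T\oplus(T\otimes\lambda)\oplus\lambda.$$
Hence the degree $2n-\alpha$ part of $(1+z)\bar w(W)$ is zero. In particular, the number
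$$I=\big\langle x_1\cdots x_\alpha(1+z)\bar w(W),[W]\big\rangle$$
is zero. We obtain a contradiction by showing that $I=1$.

*Computing the number.* Wu's formula [MS, §11] gives
$$\langle y\,\bar w(W),[W]\rangle=\langle \mathrm{Sq}^{-1}y,[W]\rangle$$
for every class $y$. The operation $\mathrm{Sq}^{-1}$ is a ring homomorphism and sends a degree one class $x$ to $x+x^2+x^4+\cdots$. Thus
$$I=\Big\langle(1+z+z^2+z^4+\cdots)\prod_l(x_l+x_l^2+x_l^4+\cdots),[W]\Big\rangle.$$
Integration over the fibres of $W\to M$ sends $z^j$ to $\bar w_{j-n}(M)$. By (7), $I$ is therefore the parity of the number of tuples $(b_0,\dots,b_\alpha)$ of powers of two satisfying
$$b_0+b_1+\dots+b_\alpha=2n,\qquad b_l\le n_l\quad(1\le l\le\alpha).$$
These conditions imply $n\le b_0<2n$. If $\alpha=1$, the only solution is $(n,n)$.

If $\alpha\ge2$, then $b_0=2n_\alpha$, and
$$b_1+\dots+b_\alpha=2n_1+\dots+2n_{\alpha-1}.$$
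The right side has $\alpha-1$ binary ones, so two terms on the left are equal. Merging them leaves $\alpha-1$ powers of two, which must be $2n_1,\dots,2n_{\alpha-1}$. Since $b_1\le n_1$, the term $b_1$ is one of the merged pair and equals $n_1$.

Thus $(b_2,\dots,b_\alpha)$ is a permutation of $(n_1,2n_2,\dots,2n_{\alpha-1})$. The inequalities $b_l\le n_l$, applied for $l=2,3,\dots$ in turn, force exactly this order. This order does satisfy them, since $2n_{l-1}\le n_l$.

There is exactly one solution, so $I=1$. This proves Proposition 7 and completes the proof of Theorem A. ∎

## References

[BPSVŽ] Đ. Baralić, B. Prvulović, G. Stojanović, S. Vrećica, R. Živaljević, *Topological obstructions to totally skew embeddings*, Trans. Amer. Math. Soc. 364 (2012), 2213–2226.

[C] R. L. Cohen, *The immersion conjecture for differentiable manifolds*, Ann. of Math. 122 (1985), 237–328.

[D] D. M. Davis, *On the unordered configuration space $C(RP^n,2)$*, arXiv:1905.10339.

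[DM1] L. van den Dries, C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994), 19–56.

[DM2] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996), 497–540.

[GE] M. Gromov, Ya. Eliashberg, *Removal of singularities of smooth mappings*, Math. USSR Izv. 5 (1971), 615–639.

[GT] M. Ghomi, S. Tabachnikov, *Totally skew embeddings of manifolds*, Math. Z. 258 (2008), 499–512.

[H] M. Harrison, *Introducing totally nonparallel immersions*, Adv. Math. 374 (2020); arXiv:1907.11312.

[Hf] A. Haefliger, *Points multiples d'une application et produit cyclique réduit*, Amer. J. Math. 83 (1961), 57–70.

[MS] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.

[N] Z. Norfolk, *A local condition for totally skew embeddings*, arXiv:2410.20467.

[S] A. Szűcs, *The Gromov–Eliashberg proof of Haefliger's theorem*, Studia Sci. Math. Hungar. 17 (1982), 303–318.

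[W] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.
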